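# From leaf conjugacy to deformation: partially hyperbolic diffeomorphisms of solvable 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hammerlindl and Potrie proved that a partially hyperbolic diffeomorphism $f$ of a 3-manifold with virtually solvable fundamental group, with no center-stable or center-unstable torus, is leaf conjugate to an algebraic map. We prove that every large iterate of $f$ can be deformed, through partially hyperbolic diffeomorphisms, to an algebraic map, and that such tori are exactly the obstruction. For absolutely partially hyperbolic diffeomorphisms of $\mathbb T^3$, no iterate is needed. We also determine which discretized Anosov flows in dimension three have an iterate that deforms to the time-one map of an Anosov flow.

## 1. Introduction

Manifolds are closed, connected and three-dimensional. A $C^1$ diffeomorphism $f$ is *partially hyperbolic* if it preserves a continuous splitting into line bundles $E^s\oplus E^c\oplus E^u$ such that, for some $\ell\ge1$ and at every point,
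$$\|Df^\ell|_{E^s}\|<\min\{1,\|Df^\ell|_{E^c}\|\},\qquad \|Df^\ell|_{E^u}\|>\max\{1,\|Df^\ell|_{E^c}\|\}.$$
It is *absolutely* partially hyperbolic if there are constants $\gamma_1<1<\gamma_2$ with
$$\|Df^\ell|_{E^s}\|<\gamma_1^\ell<\|Df^\ell|_{E^c}\|<\gamma_2^\ell<\|Df^\ell|_{E^u}\|.$$
It is *dynamically coherent* if $E^{cs}$ and $E^{cu}$ are tangent to invariant foliations $W^{cs}$ and $W^{cu}$. The center is then *uniquely integrable* if every $C^1$ curve tangent to $E^c$ lies in a leaf of $W^c=W^{cs}\cap W^{cu}$. A *$cs$-torus* or *$cu$-torus* is a periodic torus tangent to $E^{cs}$ or $E^{cu}$.

We write $f\simeq f'$ if $f$ and $f'$ are joined by a $C^1$-continuous path of partially hyperbolic diffeomorphisms.

An *algebraic model* is a partially hyperbolic affine map of a compact quotient of $\mathbb R^3$, Nil or Sol, as in [HP15]. Up to finite lifts and iterates, it is an Anosov automorphism, a skew product, or a time-$t$ map of a suspension Anosov flow.

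### Previous results

Hammerlindl and Potrie [HP15], building on [Pot, HP14], proved that if $\pi_1(M)$ is virtually solvable and $f$ has no $cs$- or $cu$-torus, then $f$ is leaf conjugate to an algebraic model. They treated systems with such tori in [HP19]. Fenley and Potrie [FP25] extended the topological classification to all chain transitive systems in dimension three. These results compare $f$ with a model by a continuous map. They do not say whether $f$ can be deformed to the model.

Deformation is a strictly finer relation. Every diffeomorphism in the connected component of a model is leaf conjugate to it, by Fisher–Potrie–Sambarino [FPS] and Martinchich [Mar]. On the other hand, [Mar] gives a system leaf conjugate to the time-one map of a suspension that lies outside its component, and asks which components of discretized Anosov flows contain a time-one map. Connectedness theorems are known in uniformly hyperbolic settings: for Anosov diffeomorphisms of $\mathbb T^2$ (Farrell–Gogolev [FG]) and for transitive Anosov flows in dimension three (Gu–Shi [GS]).

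### New results

**Theorem A.** *Let $f:M\to M$ be partially hyperbolic, with $\pi_1(M)$ virtually solvable. The following are equivalent.*

1. *$f$ has no $cs$- or $cu$-torus.*
2. *There are an algebraic model $g:N\to N$ and a diffeomorphism $h:M\to N$ such that $f^n\simeq h^{-1}g^nh$ for all sufficiently large $n$.*
3. *The same holds for some $n\ge1$.*

*If $M=\mathbb T^3$ and (1) holds, then $f^n\simeq A^n$ for all large $n$, where $A$ is the linear part of $f$.*

The hypothesis (1) is that of the Main Theorem of [HP15], which we use as an input. I do not know whether $n=1$ always works. It does in the following case.

**Theorem B.** *The absolutely partially hyperbolic diffeomorphisms of $\mathbb T^3$ with a given linear part form a path-connected set.*

The method also applies beyond solvable manifolds. A partially hyperbolic $f$ is a *discretized Anosov flow* if $f(x)=\phi_{t(x)}(x)$, where $t$ is continuous and $\phi$ is a flow generated by a continuous nonsingular vector field.

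**Theorem C.** *A discretized Anosov flow on a 3-manifold has an iterate that deforms, through partially hyperbolic diffeomorphisms, to the time-one map of a smooth Anosov flow if and only if its center is uniquely integrable and $\phi$ is orbit equivalent to a smooth Anosov flow.*

The last condition is automatic when $\phi$ is transitive [Sha].

Theorems A and C come from a single statement. Call a dynamically coherent $g:N\to N$ a *model* if:

- **(M1)** The plane fields $E^{cs}_g$ and $E^{cu}_g$ are $C^1$.
- **(M2)** In the universal cover $\tilde N$, a curve transverse to $W^{cs}_g$ or to $W^{cu}_g$ meets each leaf of that foliation at most once. A $cs$-leaf and a $cu$-leaf meet in at most one center leaf. The center leaves are the fibers of a trivial $\mathbb R$-bundle over a plane.

Algebraic models qualify, since their lifted foliations are families of coordinate planes. So do time-one maps of smooth Anosov flows, by classical results of Hirsch–Pugh, Novikov, Barbot and Fenley (see [Pot24]).

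A *lifted leaf conjugacy* from $f$ to $g$ is a homeomorphism $H:M\to N$ carrying $W^{cs}_f,W^{cu}_f$ to $W^{cs}_g,W^{cu}_g$ such that, for suitable lifts, $g^{-1}HfH^{-1}$ fixes every center leaf of $\tilde N$ and commutes with deck transformations. We denote maps and their lifts by the same letters.

**Theorem D.** *Let $f$ be dynamically coherent with uniquely integrable center, and let $H$ be a lifted leaf conjugacy from $f$ to a model $g$. Then there is a diffeomorphism $h$, arbitrarily $C^0$-close to $H$, such that $f^n\simeq h^{-1}g^nh$ for all large $n$.*

The proof replaces the $n$ factors of $f^n$ by copies of $g$, one at a time. This requires approximating $H$ by diffeomorphisms with control of all three bundles. Bowden and Massoni [BM] smooth homeomorphisms between $C^1$ foliations with control of the tangent planes. The foliations of $f$ need not be $C^1$, and we use a different construction: each transverse coordinate of $H$ is smoothed in two opposite one-sided ways, and the difference is added to the center coordinate.

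## 2. Transversality

Let $f:M\to M$ and $g:N\to N$ be partially hyperbolic. Following Bonatti–Gogolev–Hammerlindl–Potrie [BGHP], let $\mathcal T(f,g)$ be the set of $C^1$ diffeomorphisms $\alpha:M\to N$ such that
$$D\alpha(E^u_f)\pitchfork E^{cs}_g,\qquad D\alpha^{-1}(E^s_g)\pitchfork E^{cu}_f .$$
We need their composition principle for compact families.

**Lemma 1.**

(a) *If $\mathcal A\subset\mathcal T(f,g)$ and $\mathcal B\subset\mathcal T(g,f)$ are $C^1$-compact, there is $m$ such that $\beta g^k\alpha f^j$ is partially hyperbolic for all $\alpha\in\mathcal A$, $\beta\in\mathcal B$ and $j,k\ge m$.*

(b) *If $\mathcal A\subset\mathcal T(f,f)$ is compact, there is $m$ such that $\alpha f^j$ and $f^j\alpha$ are partially hyperbolic for all $\alpha\in\mathcal A$ and $j\ge m$.*

*Proof.* The maps $\alpha$ send a thin cone field around $E^u_f$ to directions uniformly transverse to $E^{cs}_g$. For large $k$, $Dg^k$ sends these into an arbitrarily thin cone around $E^u_g$, with arbitrarily large expansion. Repeating this with $\beta$ and $f^j$ shows that $f^j\beta g^k\alpha$ has a strictly invariant, expanded, one-dimensional cone field. So does its conjugate $\beta g^k\alpha f^j$. The same argument applies to the inverse, and the cone criterion gives (a). Part (b) is proved in the same way. ∎

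## 3. One-sided smoothing

The first lemma is a variant of the construction of Lyapunov functions for cone fields; compare [Sul, FS, BS].

Let $U\subset\mathbb R^d$ be open. Let $G:U\times\mathbb R^d\to[0,\infty)$ be continuous, and convex and positively homogeneous in the second variable. Call a Lipschitz curve *admissible* if $G(\gamma,\gamma')=0$ almost everywhere.

**Lemma 2.** *Let $w$ be a continuous function and $\theta$ a continuous 1-form on $U$. Suppose that $w$ is nondecreasing along every admissible curve $\gamma$, and that $\int_\gamma\theta\le0$ whenever $w$ is constant along such a curve. Let $Q\subset U$ be compact and $\eta>0$. Then for every sufficiently large $T$ there is a smooth function $W$ near $Q$ with*
$$|W-Tw|\le\eta,\qquad dW_x(v)\ge\theta_x(v)-\eta|v|\quad\text{whenever }G(x,v)=0 .$$

*Proof.* Put $\eta'=\eta/2$ and fix a compact neighborhood $Q'\subset U$ of $Q$. The space $\Gamma$ of 1-Lipschitz curves $[0,1]\to Q'$ is compact. In it, uniform convergence implies weak convergence of derivatives. Hence $\Delta w=w(\gamma(1))-w(\gamma(0))$ and $\int_\gamma\theta$ are continuous on $\Gamma$, and $\int_\gamma G$ is lower semicontinuous by convexity.

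The admissible curves with $\int\theta\ge\eta'$ form a compact set on which $\Delta w>0$. So for all large $T$, every admissible curve in $\Gamma$ satisfies $T\Delta w-\int\theta>-\eta'$. Fix such a $T$. The curves in $\Gamma$ violating this inequality form a compact set, on which $\int G$ has a positive lower bound. Thus there is $P>0$ such that
$$I(\gamma):=T\Delta w-\int_\gamma\theta+P\int_\gamma G\ \ge\ -\eta'\qquad(\gamma\in\Gamma).$$

Cutting a curve into pieces of length at most one gives $I(\gamma)+\eta'\operatorname{length}(\gamma)\ge-\eta'$ for every Lipschitz curve in $Q'$. Define
$$W_0(x)=Tw(x)+\inf\{I(\gamma)+\eta'\operatorname{length}(\gamma):\gamma\subset Q'\text{ starts at }x\}.$$
Then $Tw-\eta'\le W_0\le Tw$. Concatenating with a segment $[x,y]\subset Q'$ gives
$$W_0(y)-W_0(x)\ge\int_{[x,y]}\big(\theta-\eta'|\cdot|-PG\big).$$
So $W_0$ is locally Lipschitz in the interior of $Q'$, and $dW_0\ge\theta-\eta'|\cdot|-PG$ almost everywhere. By uniform continuity, a sufficiently fine mollification $W$ satisfies $|W-Tw|\le\eta$ and $dW\ge\theta-\eta|\cdot|-PG$ near $Q$. ∎

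Where the bundles of $f$ are oriented, let $e^u,e^c,e^s$ be the positive unit vectors and $\theta^u,\theta^c,\theta^s$ the dual continuous 1-forms. The next lemma verifies the hypothesis of Lemma 2. Shrinking the stable part of a curve by iteration is an idea from Burago–Ivanov [BI].

**Lemma 3.** *Let $f$ be dynamically coherent with uniquely integrable center. On an open set where the bundles are oriented, let $w$ be a continuous function that is constant on $cs$-plaques and strictly increasing along unstable arcs. If a Lipschitz curve $\gamma$ satisfies $\theta^u(\gamma')\ge0$ and $\theta^c(\gamma')\ge0$ almost everywhere, then $w\circ\gamma$ is nondecreasing.*

Reversing the orientation of $E^c$ gives the same conclusion when $\theta^c(\gamma')\le0$ almost everywhere.

*Proof.* Use an adapted metric [Gou], and measure lengths with the norm $|\theta^u|+|\theta^c|+|\theta^s|$. Choose $\nu<1$ and $\epsilon_0>0$ so that $\|Df|_{E^c(x)}\|\le\nu\|Df|_{E^u(y)}\|$ whenever $d(x,y)\le\epsilon_0$. The forms are continuous, so after decreasing $\epsilon_0$, every loop $\Omega$ of length at most $\epsilon_0$ satisfies
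$$\Big|\int_\Omega\theta^u\Big|+\Big|\int_\Omega\theta^c\Big|\le\tfrac1{10}\operatorname{length}(\Omega).\tag{1}$$
Put $\epsilon_1=\epsilon_0/\sup\|Df\|$.

Suppose that $w(\gamma(b))<w(\gamma(a))$ with $a<b$. Passing to a subinterval, we may assume that $\gamma|_{[a,b]}$ is as short as we wish. Let $y(t)$ be the projection of $\gamma(t)$, along local stable leaves, to the $cu$-plaque of $\gamma(a)$. Then $w(y(t))=w(\gamma(t))$.

Take $t<t'$ with $w(\gamma(t'))<w(\gamma(t))$. Join $y(t)$ to $y(t')$ in the plaque by a *hook*: a short center arc of signed length $\ell_c$, followed by a short unstable arc of signed length $\ell_u$. Necessarily $\ell_u<0$.

*Claim: $\ell_c>0$ and $|\ell_u|\le\ell_c$. Moreover $|\ell_u|/\ell_c\to0$ uniformly as $t'-t\to0$.*

Let $\Omega$ be the loop formed by $\gamma|_{[t,t']}$, the two stable arcs and the reversed hook. We may assume that its length is at most $\epsilon_1/10$. Its unstable side grows under iteration, so there is a first $n$ for which the length $\lambda$ of $f^n\Omega$ is at least $\epsilon_1$. Then $\lambda\le\epsilon_0$ and $\int_{f^n\Omega}|\theta^s|\le\lambda/10$.

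Transport the orientations by $f^n$. Let $a_u,a_c\ge0$ be the integrals of $\theta^u,\theta^c$ over $f^n\gamma|_{[t,t']}$. Let $\ell_u'<0$ and $\ell'_c$ be the signed lengths of the image hook. Then (1) and the bound on the stable part give
$$a_u+|\ell_u'|+|a_c-\ell_c'|\le\tfrac1{10}\lambda,\qquad a_u+|\ell_u'|+a_c+|\ell_c'|\ge\tfrac9{10}\lambda .$$
Subtracting, $a_c+|\ell'_c|-|a_c-\ell'_c|\ge\frac8{10}\lambda$. This forces $\ell_c'\ge\frac4{10}\lambda>|\ell_u'|$. Pulling back by domination gives $|\ell_u|\le\nu^n\ell_c$. Finally, $\int_\Omega(|\theta^u|+|\theta^c|)\to0$ uniformly as $t'-t\to0$, so $n\to\infty$. This proves the claim.

Divide $[w(\gamma(b)),w(\gamma(a))]$ into $k$ equal parts. Let $a=t_0<\dots<t_k$ be the first times at which $w\circ\gamma$ reaches the division points; the last one does not depend on $k$. Concatenate the $k$ corresponding hooks.

Near $\gamma(a)$ there is a smooth function whose derivative is at least $1$ on $e^c$ and at most $1/2$ in absolute value on $e^u$. It increases by at least $\ell_c/2$ along each hook. So the total center length is bounded independently of $k$.

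The total unstable length tends to $0$. Indeed, by the claim, the hooks with $t_{j+1}-t_j<\delta$ contribute arbitrarily little if $\delta$ is small. There are at most $(b-a)/\delta$ other hooks. Their unstable lengths tend to $0$ as $k\to\infty$, because the changes in $w$ do.

A subsequence of these paths therefore converges to an integral curve of $e^c$ whose endpoints have different values of $w$. This contradicts unique integrability. ∎

## 4. Smoothing the leaf conjugacy

**Proposition 4.** *Under the hypotheses of Theorem D, there are $R>1$ and $\kappa>0$ with the following property. For every $\epsilon>0$ there is a continuous family of $C^1$ diffeomorphisms $h^r_\tau:M\to N$, with $\tau\in[0,1]$ and $r\in[1,R]$, such that, writing $b=h^1_0$:*

(a) *$h_1^r=g^{-1}h_0^rf$, and $h_0^r$ is $\epsilon$-close to $H$.*

(b) *For each $h$ in the family, any three lines obtained by choosing one of $Dh(E^\sigma_f)$ and $E^\sigma_g$ for each $\sigma=u,c,s$ are independent. Moreover*
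$$\angle(Dh(E^{cu}_f),E^s_g)\ge2\kappa,\qquad\angle(Dh(E^{cs}_f),E^u_g)\ge2\kappa .$$

(c) *$b^{-1}g^kh^R_\tau\in\mathcal T(f,f)$ for all $k\ge0$ and all $\tau$.*

(d) *$b^{-1}h_0^r\in\mathcal T(f,f)$ for all $r$.*

Part (b) implies that $h\in\mathcal T(f,g)$ and $h^{-1}\in\mathcal T(g,f)$.

*Proof.* Coordinates on $\mathbb R^3$ are ordered $(u,c,s)$. We identify tangent spaces of $N$ with $\mathbb R^3$ using unit vectors in the bundles of $g$.

**Step 1. A path of homeomorphisms.** Let $\psi$ be the unit-speed center flow on $\tilde N$. By (M2), $g^{-1}HfH^{-1}(z)=\psi_{\rho(z)}(z)$ with $\rho$ continuous. Since $|\rho|$ descends to $N$, it is bounded, so this map is increasing on each center leaf. Hence
$$H_\tau(x)=\psi_{\tau\rho(Hx)}(Hx),\qquad 0\le\tau\le1,$$
is a path of homeomorphisms $M\to N$ from $H$ to $g^{-1}Hf$. Each $H_\tau$ carries the $cs$- and $cu$-foliations of $f$ to those of $g$.

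Extend the path to $\tau\in\mathbb R$ by $H_{\tau+1}=g^{-1}H_\tau f$. With $\hat H(\tau,x)=H_\tau(x)$ and $\Theta(\tau,x)=(\tau-1,fx)$, we have $\hat H\Theta=g\hat H$.

**Step 2. Patches.** By (M1), $N$ has $C^1$ charts $Z=(Z^u,Z^c,Z^s)$ with $\ker dZ^u=E_g^{cs}$ and $\ker dZ^s=E_g^{cu}$. The action of $\Theta$ on $\mathbb R\times M$ is free, proper and cocompact. So we can choose a locally finite $C^1$ partition of unity $(\chi_i)$ on $\mathbb R\times M$ with small compact supports, and such charts $Z_i$ defined near $\hat H(\operatorname{supp}\chi_i)$, so that the pairs $(\chi_i,Z_i)$ form finitely many orbits under
$$(\chi,Z)\mapsto(\chi\circ\Theta,\ Z\circ g).$$
Only finitely many supports meet $[0,1]\times M$. All estimates below concern these patches.

Put $w_i=Z_i\circ\hat H$. Each patch orients the bundles of $g$ and of $f$, by requiring $Z_i^\sigma$ and $w_i^\sigma$ to increase along $\sigma$-leaves. When we sum over $i$ near a point, we first change the signs of components so that these orientations agree. Equation (4) below does not depend on the common orientation chosen, so no global orientability is needed.

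Choose $K>1$ with two properties:

- the diagonal entries of all $DZ_i$ lie in $[K^{-1},K]$;
- for all $k\ge0$, the entries of $Dg^k=\operatorname{diag}(d_u,d_c,d_s)$ satisfy $|d_s|,|d_c|\le K|d_u|$ and $|d_s|\le K|d_c|$.

Set $R=2K^5$. From now on $\eta>0$ is small. Constants in $O(\cdot)$ depend only on the data chosen so far. In particular they do not depend on $\eta$ or on the choices in Step 3.

**Step 3. Local functions.** We apply Lemma 2 near each support in $\mathbb R\times M$, always with cones contained in $\{d\tau=0\}$. Each cone is cut out by linear equalities and inequalities, and $G$ is the sum of the corresponding absolute values and negative parts.

First take the cone $\mathbb R_{\ge0}e^c$ and $\theta=3\theta^c$. By unique integrability, $w_i^c$ satisfies the hypothesis of Lemma 2. For some common $T_0\ge1$ we obtain functions $C_i$ with
$$|C_i-T_0w_i^c|\le\eta,\qquad dC_i(e^c)\ge2.\tag{2}$$
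Put $B=R(2+\max_i\|dC_i\|)$.

Next take the two cones $\{\theta^u\ge0,\ \pm\theta^c\ge0\}$ and $\theta=(B+1)\theta^u$. By Lemma 3, $w_i^u$ is nondecreasing along admissible curves. If it is constant along such a curve, the curve lies in a $cs$-leaf and $\int\theta=0$. So for large $T\ge T_0/\eta$ there are functions $W_i^\pm$ with
$$|W_i^\pm-Tw_i^u|\le\eta,\quad dW_i^\pm(e^u)\ge B,\quad\pm dW_i^\pm(e^c)\ge-\eta,\quad|dW_i^\pm(e^s)|\le\eta .$$
Set $V_i=\frac12(W_i^++W_i^-)$ and $\xi_i=\frac12(W_i^+-W_i^-)$. Then
$$\begin{gathered}|V_i-Tw_i^u|\le\eta,\qquad|\xi_i|\le\eta,\qquad dV_i(e^u)-|d\xi_i(e^u)|\ge B,\\ d\xi_i(e^c)-|dV_i(e^c)|\ge-\eta,\qquad|dV_i(e^s)|+|d\xi_i(e^s)|\le\eta.\end{gathered}\tag{3}$$
The same argument for $f^{-1}$, with the same large $T$, gives functions $S_i,\zeta_i$ satisfying (3) with $u$ and $s$ exchanged.

We make these choices on one patch in each orbit and transport them by $\Theta$. On the finitely many relevant patches, transport changes the derivative bounds by bounded factors, which we absorb by starting with stronger bounds. Reversing the $u$-, $s$- or $c$-orientation changes the sign of $V_i$, of $S_i$, or of $(C_i,\xi_i,\zeta_i)$ respectively, and preserves (2) and (3).

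**Step 4. Definition of the maps.** Put $\Lambda=\operatorname{diag}(T,T_0,T)$ and
$$P_i^r=\Lambda^{-1}\big(V_i,\ \ C_i+r^{-1}\xi_i+r\zeta_i,\ \ S_i\big).$$
Thus $\Lambda(P_i^r-w_i)=O(\eta)$. Define $z=h_\tau^r(x)$ as the solution near $H_\tau(x)$ of
$$\sum_i\chi_i(\tau,x)\big(Z_i(z)-P_i^r(\tau,x)\big)=0.\tag{4}$$

The only off-diagonal entries of $DZ_i$ are in the middle row. So $\sum\chi_iDZ_i$ is uniformly invertible. By the inverse and implicit function theorems, for small $\eta$ equation (4) has a unique solution in a ball of fixed radius around $H_\tau(x)$. This solution is $C^1$ in $(r,\tau,x)$, and $d(z,H_\tau x)=O(\eta/T_0)$. Equivariance and uniqueness give (a).

We claim that
$$\Lambda\big(Z_i(z)-P_i^r(\tau,x)\big)=O(\eta)\quad\text{whenever }(\tau,x)\in\operatorname{supp}\chi_i.\tag{5}$$
Let $\delta_i=\Lambda(Z_i(z)-w_i(\tau,x))$. It suffices to show that $\delta_i=O(\eta)$. For the center component this follows from the distance estimate. Locally, the functions $Z_i^u$ are increasing, uniformly bi-Lipschitz functions of one another. So the numbers $\delta_i^u$ have the same sign and uniformly comparable sizes. Since $\sum\chi_i\delta_i^u=O(\eta)$ by (4), each of them is $O(\eta)$. The same holds for $\delta_i^s$.

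**Step 5. The derivative.** Define
$$L_{\tau,x}(z)=\sum_i\chi_i(\tau,x)\,\Lambda\,DZ_i(z)\,\Lambda^{-1}=\begin{pmatrix}l_u&0&0\\O(\eta)&l_c&O(\eta)\\0&0&l_s\end{pmatrix},\qquad l_\sigma\in[K^{-1},K].\tag{6}$$
Here we used $T_0/T\le\eta$. Put $\Delta_r=\operatorname{diag}(r^{-1},1,r)$. For $h=h_\tau^r$, put
$$J_h(x)=\Delta_r\,L_{\tau,x}(hx)\,\Lambda\,Dh(x):\ T_xM\to\mathbb R^3.$$
Differentiating (4) in $x$ and using (5) gives
$$J_h=\sum_i\chi_i\Big[(0,dC_i,0)+r^{-1}(dV_i,d\xi_i,0)+r(0,d\zeta_i,dS_i)\Big]+O(\eta).$$

For $v\in\mathbb R^3$ let $m_\sigma(v)=v_\sigma-\sum_{\sigma'\ne\sigma}|v_{\sigma'}|$. These functions are superadditive and positively homogeneous. By (2) and (3),
$$m_c(J_he^c)\ge2-O(\eta),\qquad m_u(J_he^u),\ m_s(J_he^s)\ge\frac BR-\max_i\|dC_i\|-O(\eta).$$
So $m_\sigma(J_he^\sigma)\ge1$ for each $\sigma$.

For any vectors $v^u,v^c,v^s$ and scalars $t_\sigma$, the triangle inequality gives
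$$\Big\|\sum_\sigma t_\sigma v^\sigma\Big\|_1\ge\sum_\sigma|t_\sigma|\,m_\sigma(v^\sigma).\tag{7}$$
Hence $J_h$ is invertible and $J_h^{-1}=O(1)$. So $h$ is a local diffeomorphism homotopic to a homeomorphism, and therefore a diffeomorphism.

Define the *$\sigma$-aperture* of $v$ as $\sum_{\sigma'\ne\sigma}|v_{\sigma'}|/|v_\sigma|$. Let $\mathcal C^\sigma$ be the set of vectors of $\sigma$-aperture less than $1$. We have shown that $J_he^\sigma\in\mathcal C^\sigma$. By (7), *three vectors taken from $\mathcal C^u,\mathcal C^c,\mathcal C^s$ respectively are always independent.*

By (6), the map $\Delta_rL\Lambda$ also sends the $\sigma$-axis into $\mathcal C^\sigma$. This proves the first assertion of (b). Moreover, it sends $(1,t,t')$ into $\mathcal C^u$ and $(t,t',1)$ into $\mathcal C^s$ whenever $|t|,|t'|\le1/(2K^2R^2)$. This proves the angle bounds, with $\kappa$ independent of $\eta$.

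**Step 6. Parts (c) and (d).** Let $h=h^r_\tau$, $\varphi=b^{-1}g^kh$ and $y=\varphi(x)$. Since $Dg^k$ commutes with $\Lambda$,
$$J_b(y)\,D\varphi(x)=Q\,J_h(x),\qquad Q=L_{0,y}(by)\ Dg^k\ L_{\tau,x}(hx)^{-1}\Delta_r^{-1}.$$
By the independence just noted, $\varphi\in\mathcal T(f,f)$ provided that $Q\mathcal C^u\subset\mathcal C^u$ and $Q^{-1}\mathcal C^s\subset\mathcal C^s$ at every point.

For (c), take $r=R$. The matrix $\Delta_R^{-1}$ divides $u$-apertures by at least $R$. Each $L^{\pm1}$ multiplies a bounded aperture by at most $K^2$ and adds $O(\eta)$. The matrix $Dg^k$ multiplies $u$-apertures by at most $K$. So vectors of $Q\mathcal C^u$ have $u$-aperture at most $K^5/R+O(\eta)<1$, uniformly in $k$. The same bounds, applied in reverse order, treat the $s$-apertures of $Q^{-1}\mathcal C^s$.

For (d), take $k=\tau=0$. Fix $x$ and put $z(r)=h_0^r(x)$ and $y(r)=b^{-1}z(r)$, so that $y(1)=x$. Differentiating (4) in $r$ gives
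$$L_{0,x}(z)\,\Lambda z'=\Big(0,\ \sum_i\chi_i(\zeta_i-r^{-2}\xi_i),\ 0\Big)=O(\eta).$$
Hence $J_b(y)y'=L_{0,y}(z)\Lambda z'=O(\eta)$, and so $d(x,y(r))=O(\eta(r-1))$. The $\chi_i$ are Lipschitz, and both matrices $L$ in $Q$ are evaluated at the same point $z$. Therefore
$$Q=\big(I+O(\eta(r-1))\big)\Delta_r^{-1}.$$
For $r=1$ we have $Q=I$. For $r>1$, the relevant apertures of $Q\mathcal C^u$ and $Q^{-1}\mathcal C^s$ are at most $r^{-1}+O(\eta(r-1))$. This is less than $1$ for small $\eta$, because $1-r^{-1}\ge(r-1)/R$. ∎

## 5. Straightening inside the model

In this section all bundles and leaves are those of a model $g$.

**Lemma 5.** *For every $\kappa>0$ there is $\delta>0$ with the following property. Let $m\in\mathbb Z$, and let $\varphi$ be a $C^1$ diffeomorphism of $N$ with a lift for which $\varphi g^{-m}$ commutes with deck transformations. Suppose that:*

(i) *$\angle(D\varphi(E^{cu}),E^s)\ge\kappa$ and $\angle(D\varphi^{-1}(E^{cs}),E^u)\ge\kappa$;*

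(ii) *in $\tilde N$, $\varphi(F)$ lies in the $\delta$-neighborhood of $g^m(F)$ for every $cu$-leaf $F$, and $\varphi^{-1}(F)$ lies in the $\delta$-neighborhood of $g^{-m}(F)$ for every $cs$-leaf $F$.*

*Then $\varphi$ is joined to $g^m$ by a path in $\mathcal T(g,g)$.*

*Proof.* We may assume that $\kappa\le\angle(E^{cu},E^s)$. Choose a $C^1$ line field in $E^{cs}$ within angle $\kappa/10$ of $E^s$. Let $Y$ be a unit vector field spanning its lift, with flow $Y_t$.

By (ii) and (M2), there is a unique number $\rho(z)=O(\delta)$ such that
$$Y_{\rho(z)}(\varphi z)\in g^m(W^{cu}(z)).$$
The lifted $cu$-leaf space is a $C^1$ one-manifold, possibly non-Hausdorff, and the projection $\pi$ onto it is a $C^1$ submersion. The defining condition reads $\pi(Y_{\rho(z)}\varphi z)=\pi(g^mz)$. So $\rho$ is $C^1$ by the implicit function theorem. The maps
$$\varphi_t(z)=Y_{t\rho(z)}(\varphi z),\qquad 0\le t\le1,$$
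descend to $N$.

The map $\varphi_t\varphi^{-1}$ preserves each $Y$-orbit. Its derivative along the orbit is $1+t\rho'$, where $\rho'=Y(\rho\circ\varphi^{-1})$. Since $Y$ is transverse to $D\varphi(E^{cu})$, differentiating the defining condition shows that $1+\rho'$ never vanishes. Since $\rho$ is bounded, $1+\rho'>0$. Hence every $\varphi_t$ is a diffeomorphism.

Because $Y$ is tangent to $E^{cs}$, we have $\varphi_t^{-1}(F)=\varphi^{-1}(F)$ for every $cs$-leaf $F$. This gives the first transversality condition. For the second, note that
$$D\varphi_t(v)=DY_{t\rho}\big(D\varphi(v)+t\,d\rho(v)\,Y\big).$$
The planes $\Pi_t=(DY_{t\rho})^{-1}D\varphi_t(E^{cu})$ are thus graphs over $Y^\perp$ of linear functionals depending affinely on $t$. For small $\delta$, both $\Pi_0=D\varphi(E^{cu})$ and $\Pi_1=(DY_\rho)^{-1}E^{cu}$ make an angle of at least $0.8\kappa$ with $Y$. By convexity so does $\Pi_t$. Since $DY_{t\rho}$ is close to the identity, $D\varphi_t(E^{cu})$ is transverse to $E^s$.

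So the path lies in $\mathcal T(g,g)$. Its endpoint $\varphi_1$ acts on $cu$-leaves as $g^m$ does, and the hypotheses on preimages of $cs$-leaves are unchanged.

Apply the same construction to $\varphi_1^{-1}$ and $g^{-1}$, now sliding inside $cu$-leaves. We reach a map $\varphi_2$ that acts as $g^m$ on both leaf spaces. By (M2), $\varphi_2g^{-m}$ fixes each center leaf. It therefore has the form $z\mapsto\psi_{\rho_2(z)}(z)$, where $\psi$ is the center flow and $\rho_2$ is bounded and $C^1$. Scaling $\rho_2$ to zero gives, as above, a path of diffeomorphisms from $\varphi_2$ to $g^m$. These preserve both foliations, so they lie in $\mathcal T(g,g)$. ∎

## 6. Proof of Theorem D

Take $R$ and $\kappa$ from Proposition 4, and $\delta$ from Lemma 5. Apply the proposition with a small $\epsilon$. Put $a=h_0^R$ and $b=h_0^1$, with lifts close to $H$.

*We claim that $\varphi=af^mb^{-1}$ satisfies the hypotheses of Lemma 5 for all large $m$.*

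The condition on deck transformations holds because $a$ and $b$ have the same equivariance as $H$.

By Proposition 4(b), $Db^{-1}(E^{cu}_g)$ is transverse to $E^s_f$. Its images under $Df^m$ therefore converge uniformly to $E^{cu}_f$. So $D\varphi(E_g^{cu})\to Da(E_f^{cu})$, which gives the first half of (i).

Let $F$ be a $cu$-leaf in $\tilde N$ and $z\in F$. The point $b^{-1}z$ is close to $H^{-1}z$, so a short stable arc joins it to the $cu$-leaf $H^{-1}F$. This arc stays uniformly short under forward iteration. Hence $\varphi(z)$ is close to $Hf^mH^{-1}F=g^mF$. If $\epsilon$ is small, the distance is less than $\delta$ for all $m\ge0$. This gives the first half of (ii). The second halves are symmetric, and the claim follows.

Fix such an $m$, also large enough for Lemma 1(a) with $\mathcal A=\{h_\tau^R:0\le\tau\le1\}$ and $\mathcal B=\{b^{-1}\}$. For $n$ large compared with $m$, consider
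$$f_k=b^{-1}g^k\,a\,f^{n-k},\qquad0\le k\le n-m .$$

- The path $r\mapsto b^{-1}h_0^rf^n$ joins $f^n$ to $f_0$. It is partially hyperbolic by Proposition 4(d) and Lemma 1(b).
- Since $h_1^R=g^{-1}af$, the path $\tau\mapsto b^{-1}g^kh_\tau^Rf^{n-k}$ joins $f_k$ to $f_{k-1}$. For $1\le k<m$, it is partially hyperbolic by Proposition 4(c) and Lemma 1(b). For $m\le k\le n-m$, it is partially hyperbolic by Lemma 1(a).
- We have $f_{n-m}=b^{-1}(g^{n-m}\varphi)b$. By Lemmas 5 and 1(b), $g^{n-m}\varphi\simeq g^n$.

The compact families used here do not depend on $n$. So $f^n\simeq b^{-1}g^nb$ for all large $n$. Finally, we may replace $b$ by a $C^1$-close smooth diffeomorphism $h$, since the two are isotopic. ∎

## 7. Proofs of Theorems A and C

### Theorem A, (1) ⇒ (2)

We check the hypotheses of Theorem D.

*The lifted leaf conjugacy.* By [HP15], $f$ is dynamically coherent. Moreover, there are an algebraic model $g$ inducing the same automorphism of $\pi_1$ as $f$, and an equivariant leaf conjugacy $H$ between their lifts. See Proposition 1.2, Theorem A.6, Proposition A.9 and the proofs of Propositions A.10 and A.12 there. In the Sol case we take for $g$ their algebraic map composed with a large time of the suspension flow, and $H$ respects the $cs$- and $cu$-foliations by construction.

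In the virtually nilpotent case, let $u$ be the linear coordinate whose level sets are the $cs$-leaves of $g$. Then
$$uHf=\lambda\,uH+\text{const},\qquad|\lambda|>1.\tag{8}$$
Since $uH$ is uniformly continuous, (8) shows that it is constant on stable leaves, and hence on $cs$-leaves. By invariance of domain and connectedness, $H$ maps each $cs$-leaf onto a $cs$-leaf. The same holds for $cu$-leaves. Thus $H$ is a lifted leaf conjugacy.

*Unique integrability.* This property is unaffected by finite lifts and iterates. So we may assume that $M$ is a torus, a nilmanifold or a suspension manifold, and that $f$ preserves orientations of its bundles. In the suspension case we may also assume that $f$ is homotopic to the identity.

We use [BFP, Proposition 10.6]: if $f$ preserves orientations of its bundles and has a unique pair of invariant branching foliations tangent to $E^{cs}$ and $E^{cu}$, in the sense of [BI], then every curve in $\tilde M$ tangent to $E^c$ lies in the intersection of a $cs$-leaf and a $cu$-leaf.

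For suspension manifolds, the required uniqueness is [HP15, Proposition 6.4]. In the other cases, the published proofs of coherence show that the lifted leaves of an invariant branching foliation tangent to $E^{cs}$ lie within a uniform distance of level sets of $u$. See [HP14, Lemmas 5.4 and 5.5] for nilmanifolds, and [Pot, Section 8 and Proposition A.1] for $\mathbb T^3$. So $uH$ has uniformly bounded oscillation on these leaves. By invariance and (8), it is constant on them. They are therefore the leaves of $W^{cs}$. The $cu$ case is symmetric, so the center is uniquely integrable.

Theorem D now gives (2). On $\mathbb T^3$ we may take $g=A$ and $H$ homotopic to the identity. Then $h$ is isotopic to the identity [Wal], so $f^n\simeq A^n$.

### Theorem A, (3) ⇒ (1)

After a finite lift and an iterate, $g$ is Anosov on $\mathbb T^3$, or its center foliation is a circle bundle, or it is a time-$t$ map of an Anosov flow.

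In the first case, no partially hyperbolic diffeomorphism homotopic to $g$ has a $cs$- or $cu$-torus [Pot, Proposition A.1].

In the other two cases, every diffeomorphism in the component of $g$ is dynamically coherent with uniquely integrable center [Mar, Theorems A, B, A′, B′ and Propositions C, C′]. A $cs$- or $cu$-torus would then be a compact leaf of $W^{cs}$ or $W^{cu}$. Such foliations have no compact leaves [HHU].

The implication (2) ⇒ (3) is trivial. ∎

### Theorem C

By [Mar], a discretized Anosov flow is dynamically coherent, and $\phi$ is a topological Anosov flow whose orbits are the center leaves and whose weak foliations are $W^{cs}$ and $W^{cu}$.

Suppose that the center is uniquely integrable and that $H$ is an orbit equivalence from $\phi$ to a smooth Anosov flow $\psi$. After reversing time if necessary, $H$ is a lifted leaf conjugacy from $f$ to $\psi_1$. Theorem D gives
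$$f^n\simeq h^{-1}\psi_nh\simeq h^{-1}\psi_1h .$$

Conversely, every diffeomorphism in the component of a time-one map has uniquely integrable center and is leaf conjugate to that map [Mar]. The leaf conjugacy gives the orbit equivalence, again up to reversing time. ∎

## 8. Proof of Theorem B

Let $f$ be absolutely partially hyperbolic on $\mathbb T^3$, with linear part $A$ and constants $\gamma_1<1<\gamma_2$. We join $f$ to $A$.

By [HP15, Theorem B.2], $f$ has no $cs$- or $cu$-torus. By Section 7, Proposition 4 applies with $g=A$ and $H$ homotopic to the identity. Use eigencoordinates for $A$, with eigenvalues $\lambda_u,\lambda_c,\lambda_s$, and write the lift of $b$ as $(v^u,v^c,v^s)$. By Proposition 4(b), we can orient $E_f^\sigma$ so that $dv^\sigma(e^\sigma)>0$.

The function $v^\sigma\circ f-\lambda_\sigma v^\sigma$ is bounded, and $v^\sigma\to+\infty$ along integral curves of $e^\sigma$. So $Df$ acts on the orientation of $E^\sigma$ by $\varepsilon_\sigma=\operatorname{sign}\lambda_\sigma$. Put $v_j^\sigma=\varepsilon_\sigma^j\,v^\sigma\circ f^j$. Then $dv_j^\sigma(e^\sigma)$ is positive and uniformly comparable to $\|Df^j|_{E^\sigma}\|$.

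Choose $\beta_1<\gamma_1$ and $\beta_2>\gamma_2$ for which the inequalities defining absolute partial hyperbolicity still hold. Set
$$W^u=\sum_{j=k}^{k+m}\beta_2^{-j}v_j^u,\qquad W^c=\sum_{j=0}^m\gamma_2^{-j}v_j^c+\sum_{j=1}^m\gamma_1^jv_{-j}^c,\qquad W^s=\sum_{j=k}^{k+m}\beta_1^jv_{-j}^s,$$
and define the multipliers
$$D_\sigma=\varepsilon_\sigma\,\frac{d(W^\sigma\circ f)(e^\sigma)}{dW^\sigma(e^\sigma)} .$$
They are bounded above and away from zero, independently of $k$ and $m$.

Composition with $f$ shifts the index $j$ by one. For $W^u$ this gives
$$\varepsilon_uW^u\circ f-\beta_2W^u=\beta_2^{-k-m}v^u_{k+m+1}-\beta_2^{1-k}v_k^u .$$
So $D_u\ge\beta_2$ for large $m$, uniformly in $k$. Symmetrically $D_s\le\beta_1$.

In $W^c$, the shift multiplies each coefficient by $\gamma_1$ or $\gamma_2$, apart from two boundary terms whose derivatives on $e^c$ tend to $0$ as $m\to\infty$. Thus we can fix $m$ so that $D_c$ takes values in a compact subinterval of $(\beta_1,\beta_2)$.

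The function $W^\sigma\circ f-\lambda_\sigma W^\sigma$ is bounded. Integrating along long integral curves of $e^\sigma$ therefore gives
$$\inf D_\sigma\le|\lambda_\sigma|\le\sup D_\sigma.\tag{9}$$

Now let $k\to\infty$. Uniformly, $dW^u(e^u)\to\infty$ and $dW^u|_{E^{cs}}\to0$. The symmetric statements hold for $W^s$, and $W^c$ does not change. So in the frame $(e^u,e^c,e^s)$, the map $\Phi=(W^u,W^c,W^s)$ satisfies
$$D\Phi=(I+o(1))\operatorname{diag}\big(dW^\sigma(e^\sigma)\big).$$
Its linear part $\Lambda_0$ is a positive diagonal matrix. For large $k$, the map $\Lambda_0^{-1}\Phi$ therefore descends to a local diffeomorphism of $\mathbb T^3$ homotopic to the identity. It is thus a diffeomorphism, and it is isotopic to the identity [Wal].

Since the multipliers are bounded, the conjugate $\hat f=\Phi f\Phi^{-1}$ satisfies
$$D\hat f=\operatorname{diag}(\varepsilon_\sigma D_\sigma)+o(1).$$
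By (9), the derivatives of $(1-t)\hat f+tA$, for $0\le t\le1$, are within $o(1)$ of a fixed compact set of invertible diagonal matrices. In this set the absolute values of the three entries are, respectively, at least $\beta_2$, in a compact subinterval of $(\beta_1,\beta_2)$, and at most $\beta_1$.

For large $k$, these maps descend to local diffeomorphisms of $\mathbb R^3/\Lambda_0\mathbb Z^3$ homotopic to $A$, hence to diffeomorphisms. They are absolutely partially hyperbolic by the cone criterion. Conjugating by $\Lambda_0$, which commutes with $A$, and using the isotopy above, we obtain the required path from $f$ to $A$. ∎

## References

- **[BFP]** T. Barthelmé, S. Fenley, R. Potrie, *Collapsed Anosov flows and self orbit equivalences*, Comment. Math. Helv. 98 (2023).
- **[BGHP]** C. Bonatti, A. Gogolev, A. Hammerlindl, R. Potrie, *Anomalous partially hyperbolic diffeomorphisms III: abundance and incoherence*, Geom. Topol. 24 (2020).
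- **[BI]** D. Burago, S. Ivanov, *Partially hyperbolic diffeomorphisms of 3-manifolds with abelian fundamental groups*, J. Mod. Dyn. 2 (2008).
- **[BM]** J. Bowden, T. Massoni, *Topological invariance of Liouville structures for taut foliations and Anosov flows*, arXiv:2510.15325.
- **[BS]** P. Bernard, S. Suhr, *Lyapounov functions of closed cone fields: from Conley theory to time functions*, Comm. Math. Phys. 359 (2018).
- **[FG]** F. T. Farrell, A. Gogolev, *The space of Anosov diffeomorphisms*, J. London Math. Soc. 89 (2014).
- **[FP25]** S. Fenley, R. Potrie, *Partially hyperbolic diffeomorphisms, ergodicity, and transverse foliations in dimension 3*, arXiv:2510.15176.
- **[FPS]** T. Fisher, R. Potrie, M. Sambarino, *Dynamical coherence of partially hyperbolic diffeomorphisms of tori isotopic to Anosov*, Math. Z. 278 (2014).
- **[FS]** A. Fathi, A. Siconolfi, *On smooth time functions*, Math. Proc. Cambridge Philos. Soc. 152 (2012).
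- **[Gou]** N. Gourmelon, *Adapted metrics for dominated splittings*, Ergodic Theory Dynam. Systems 27 (2007).
- **[GS]** R. Gu, Y. Shi, *The Teichmüller space of a 3-dimensional Anosov flow*, arXiv:2602.04249.
- **[HHU]** F. Rodriguez Hertz, J. Rodriguez Hertz, R. Ures, *Center-unstable foliations do not have compact leaves*, Math. Res. Lett. 23 (2016).
- **[HP14]** A. Hammerlindl, R. Potrie, *Pointwise partial hyperbolicity in 3-dimensional nilmanifolds*, J. London Math. Soc. 89 (2014); arXiv:1302.0543.
- **[HP15]** A. Hammerlindl, R. Potrie, *Classification of partially hyperbolic diffeomorphisms in 3-manifolds with solvable fundamental group*, J. Topol. 8 (2015); arXiv:1307.4631.
- **[HP19]** A. Hammerlindl, R. Potrie, *Classification of systems with center-stable tori*, Michigan Math. J. 68 (2019).
- **[Mar]** S. Martinchich, *Global stability of discretized Anosov flows*, J. Mod. Dyn. 19 (2023); arXiv:2204.03825.
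- **[Pot]** R. Potrie, *Partial hyperbolicity and foliations in $\mathbb T^3$*, J. Mod. Dyn. 9 (2015); arXiv:1206.2860.
- **[Pot24]** R. Potrie, *Anosov flows in dimension 3: an outside look*, arXiv:2410.06637.
- **[Sha]** M. Shannon, *Hyperbolic models of transitive topological Anosov flows in dimension three*, arXiv:2108.12000.
- **[Sul]** D. Sullivan, *Cycles for the dynamical study of foliated manifolds and complex manifolds*, Invent. Math. 36 (1976).
- **[Wal]** F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968).

Where an arXiv number is listed, statement numbers refer to the arXiv version.
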